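# Blockages Do Not Determine the Orientable Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a graph is embedded with large face-width on the projective plane or the Klein bottle, its orientable genus can be read from the lengths of the curves that cut the surface into an orientable one. A conjecture of Robertson and Thomas, in the amended form proposed by Mohar in 1998, extends this to the non-orientable surface of any genus $k$: The orientable genus should be the minimum order of a crossing-free blockage. Mohar and Schrijver proved this up to an additive error $O(k^2)$.

We disprove the conjecture for every $k\ge3$, and we show that the worst error at large face-width is $(1-o(1))k$. It never exceeds $k-1$, and it can be as large as $k-4k/\log_2k$. Moreover, no other formula in the lengths of shortest curves can be exact, because a graph of arbitrarily large face-width and its dual can have different orientable genera.

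For the upper bound, we study how the faces of one embedding cross each other in another embedding, and we prove an inequality on minimum joins.

## 1 Introduction

The orientable genus $\gamma(G)$ of a graph $G$ is the smallest number of handles of an orientable surface on which $G$ embeds. It is not bounded in terms of the non-orientable genus, even for projective-planar graphs [1]. Nevertheless, an embedding on the non-orientable surface $N_k$ of genus $k$ suggests a way to build an orientable one. We cut $N_k$ along curves until it becomes orientable, and we repair the graph with roughly one handle for every two points where it was cut.

In this paper, we determine when this procedure is optimal, and how much it can lose.

### 1.1 Previous Works

The *length* $|c|$ of a closed curve $c$ is the number of times it meets $G$. The *face-width* of $G$ is the minimum length of a non-contractible closed curve. Fiedler, Huneke, Richter, and Robertson [4] proved that a graph of face-width $w\ne2$ on the projective plane has orientable genus $\lfloor w/2\rfloor$. Their theorem is used, for instance, in approximation algorithms for the genus [3]. Robertson and Thomas [11] obtained a similar formula on the Klein bottle, and conjectured a generalization to all non-orientable surfaces.

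A *blockage* is a family $\Gamma=\{c_1,\dots,c_p\}$ of closed curves homotopic to pairwise disjoint simple closed curves that cut $N_k$ into a connected orientable surface. It is *crossing-free* if such disjoint curves can be obtained by an arbitrarily small perturbation. If $s$ of the curves are one-sided, the *order* of $\Gamma$ is
$$\operatorname{ord}(\Gamma)=\frac{k-2p+s}{2}+\sum_{c_i\text{ one-sided}}\left\lfloor\frac{|c_i|}2\right\rfloor+\sum_{c_i\text{ two-sided}}\left\lceil\frac{|c_i|}2\right\rceil .$$
Thus
$$2\operatorname{ord}(\Gamma)=k+\sum_{i=1}^p(|c_i|-\varepsilon_i),\qquad\text{where }\varepsilon_i\in\{1,2\}.\tag{1}$$
Let $\beta(G)$ be the minimum order of a crossing-free blockage. Cutting and repairing gives $\gamma(G)\le\beta(G)$ [8, 9]. Mohar [8] disproved the original formulation of Robertson and Thomas, and replaced it with the following one.

**Blockage conjecture.** *If $G$ is embedded on $N_k$ with sufficiently large face-width, then $\gamma(G)=\beta(G)$.*

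The results above confirm it for $k\le2$. For general $k$, the closest earlier work is by Mohar and Schrijver [9], who proved that $\beta(G)-\gamma(G)=O(k^2)$.

### 1.2 Our Results

We show that the conjecture fails on all the remaining surfaces, whether or not blockages are required to be crossing-free:

**Theorem 1.1.** *Let $k\ge3$ and $w$ be integers.*

1. *Some graph $G$ embedded on $N_k$ with face-width at least $w$ has all its blockages of order at least $\gamma(G)+1$.*
2. *Some graph $G$ embedded on $N_k$ with face-width at least $w$ satisfies $\beta(G)\ge\gamma(G)+k-4k/\log_2k$.*

One could hope to save the conjecture by changing the definition of the order. This is impossible:

**Theorem 1.2.** *For all integers $k\ge3$ and $w$, some graph $G$ embedded on $N_k$ with face-width at least $w$ and its dual $G^*$ satisfy $\gamma(G^*)\ge\gamma(G)+\lceil k/2\rceil-1$. Yet every homotopy class of closed curves has the same minimum length with respect to $G$ and to $G^*$.*

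On the positive side, we reduce the quadratic error of Mohar and Schrijver to one that asymptotically matches Theorem 1.1:

**Theorem 1.3.** *Every graph $G$ cellularly embedded on $N_k$ satisfies $\beta(G)\le\gamma(G)+2k-1$. Moreover, there is a function $\varphi(k)=2^{O(k)}$ such that $\beta(G)\le\gamma(G)+k-1$ whenever the face-width of $G$ is at least $\varphi(k)$.*

### 1.3 Techniques and Organization of the Paper

Section 2 expresses blockages in homology modulo 2. For a single orienting curve, this description is used by Schaefer and Štefankovič [12] and by Bulavka, Colin de Verdière, and Fuladi [2]. In Section 3, we reduce Theorem 1.3 to a lower bound on the orientable genus, whose proof occupies the next four sections.

In Section 4, we draw the faces of $N_k$ on an optimal orientable surface and record their crossings in a labeled graph. This graph has small rank and carries the homology class of blockages. Section 5 converts small rank into a small join, using a structure theorem of Sebő [14]. Section 6 removes from the labeled graph the parts that prevent us from applying this, and Section 7 assembles the proof.

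The counterexamples are built in Section 8, which depends only on Section 2. In them, every short blockage passes $k$ times through one vertex. An orientable embedding can reorder the edges around that vertex, and the order of a blockage ignores this possibility.

## 2 Preliminaries

### 2.1 Graphs and Homology

We follow the terminology of Mohar and Thomassen [10]. Graphs may have loops and multiple edges, and embeddings on $N_k$ are cellular. All matrices and homology groups are over $\mathbb Z_2$. We identify a set with its characteristic vector, so that the sum of two sets is their symmetric difference.

A set of edges is *even* if every vertex has even degree in it. For a vertex set $T$, the *cut* $\delta(T)$ is the set of edges with exactly one end in $T$, and $E[T]$ is the set of edges with both ends in $T$. An even set meets every cut in an even number of edges.

On a closed surface, the intersection form $x\cdot y$ on the first homology group is non-degenerate. A closed curve $c$ is one-sided if and only if $c\cdot c=1$. Since $x\mapsto x\cdot x$ is linear, there is a unique class $\omega$ such that $\omega\cdot x=x\cdot x$ for all $x$. It vanishes if and only if the surface is orientable.

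The intersection matrix of a family of closed curves has rank at most the Euler genus, with equality if the curves generate homology. This is a classical way to bound the genus of a graph [5, 7].

### 2.2 Chord Diagrams

The *interlace matrix* of a diagram of $m$ chords has zero diagonal, and an entry $1$ for each pair of chords whose ends alternate around the circle. Attach to a disk one band per chord, and cap the boundary components with disks. The curves running through the bands generate the homology of the resulting surface. Their intersection matrix is the interlace matrix, with a $1$ added on the diagonal for each twisted band. If this matrix is invertible, the surface has Euler genus $m$, and by Euler's formula only one boundary component was capped.

### 2.3 Blockages in the Radial Graph

The *radial graph* $\mathcal R$ of $G$ has a node for each vertex and each face of $G$, and an edge for each corner. It is also the radial graph of $G^*$. A closed walk with $2m$ edges in $\mathcal R$ has length $m$ with respect to both $G$ and $G^*$.

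Every closed curve $c$ can be *pushed* to a closed walk in $\mathcal R$ with at most $2|c|$ edges: Slide each intersection with an edge of $G$ to an end of that edge, and straighten the curve inside the faces. This homotopy stays in the closed faces met by $c$. In particular, each homotopy class has the same minimum length with respect to $G$ and $G^*$, as is well known [13].

Let $\ell(G)$ be the minimum total length of a blockage.

**Lemma 2.1.**

1. *Every blockage has at most $k$ curves, and contains a blockage of no larger order whose homology classes sum to $\omega$.*
2. *The minimum size of an even set of edges of $\mathcal R$ with class $\omega$ is $2\ell(G)$.*
3. *Some crossing-free blockage has total length $\ell(G)$.*

*Proof.* Disjoint simple closed curves have a connected complement if and only if their classes are linearly independent. The classes carried by the complement are those orthogonal to all the curves. So the complement is orientable if and only if $\omega$ is in the span of the curves.

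Hence a blockage has at most $k$ curves, and some subfamily sums to $\omega$. This subfamily is again a blockage. Each discarded curve $c$ is orthogonal to $\omega$, hence two-sided, and has positive length. It thus contributes $\lceil|c|/2\rceil-1\ge0$ to the order. This proves the first item.

Let $X$ be a smallest even set of $\mathcal R$ with class $\omega$. Pushing to $\mathcal R$ the curves of a shortest blockage with sum $\omega$ shows that $|X|\le2\ell(G)$. Conversely, pair consecutive edges of $X$ around each node. This splits $X$ into closed trails that can be perturbed into disjoint simple closed curves. Their classes are independent by the minimality of $X$, so they form a crossing-free blockage of total length $|X|/2$. ∎

## 3 Main Technical Result

Theorem 1.3 rests on the following inequalities, proved in Section 7.

**Theorem 3.1.** *Every graph $G$ cellularly embedded on $N_k$ satisfies $\ell(G)\le2\gamma(G)+3k-1$. There is a function $\varphi(k)=2^{O(k)}$ such that, if the face-width of $G$ is at least $\varphi(k)$, then*
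$$\ell(G)\le2\gamma(G)+k.$$

*Proof of Theorem 1.3, assuming Theorem 3.1.* Lemma 2.1 and Equation (1) give $2\beta(G)\le\ell(G)+k-1$. Hence $2\beta(G)\le2\gamma(G)+4k-2$ in general, and $2\beta(G)\le2\gamma(G)+2k-1$ for large face-width. Both claims follow because $\beta(G)$ and $\gamma(G)$ are integers. ∎

## 4 Crossing Graphs

A *labeled graph* is a graph $H=(V,E)$ in which all degrees are even, together with a map $h:E\to\mathbb Z_2^k$. The label of a set of edges is the sum of the labels of its elements. Let $\tau(H)$ be the minimum size of an even set with label $h(E)$.

A set $T\subseteq V$ is *null* if $\delta(T)$ is even and has label zero. The null sets form a subspace of $\mathbb Z_2^V$, whose codimension we denote by $r(H)$.

Let $A$ be the adjacency matrix of $H$ modulo 2, with zero diagonal. Since degrees are even, the degree of a vertex $u$ in $\delta(T)$ has parity $(AT)_u$. Also, $h(\delta(T))=\sum_{u\in T}h(\delta(u))$. So $r(H)$ is the rank of the matrix $\hat A$ obtained from $A$ by appending $h(\delta(u))$ below each column $u$. In particular, $\operatorname{rank}A\le r(H)$.

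**Proposition 4.1.** *Let $G$ be cellularly embedded on $N_k$ with face-width $w$. There is a labeled graph $H$ with $\ell(G)\le\tau(H)$ and $r(H)\le2\gamma(G)$, in which every cycle with fewer than $w$ edges has label zero. If $w\ge3$, then $H$ can be chosen simple.*

The proof recognizes the class $\omega$ by counting disagreements between local orientations, as in the constructions of orienting curves in [2, 6].

*Proof.* Embed $G$ on an oriented surface $\Sigma$ with $\gamma(G)$ handles. On both surfaces, thicken the vertices into disks and the edges into bands. For each edge, identify its two bands by a homeomorphism that respects their ends. Draw three parallel lanes in each band: a middle lane and two side lanes.

Let $v$ be a vertex, with half-edges $e_1,\dots,e_d$ in their cyclic order on $N_k$. The corner $a_t$ between $e_t$ and $e_{t+1}$ starts at a side lane of $e_t$ and ends at a side lane of $e_{t+1}$. Draw it as a straight chord in the disk of $v$ on $\Sigma$. In this way, each face of $G$ on $N_k$ becomes a closed curve on $\Sigma$, made of side lanes and chords. We call it a *face curve*.

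The vertices of $H$ are the faces of $G$ on $N_k$. For each pair of crossing chords, we put an edge between their faces. We map this edge to the path of $\mathcal R$ formed by the two corresponding corners, and extend this linearly to a map $\rho$ from edge sets of $H$ to edge sets of $\mathcal R$. If $W$ is even, then $\rho(W)$ is even and has at most $2|W|$ edges.

Extend the map that sends an even set of $\mathcal R$ to its class in $H_1(N_k)\cong\mathbb Z_2^k$ to a linear map on all edge sets of $\mathcal R$. Let $h$ be its composition with $\rho$. A cycle of $H$ with $m$ edges gives a closed curve of length $m$ on $N_k$, so its label is zero if $m<w$.

The face curves sum to zero in $H_1(\Sigma)$, because together they use each band twice. So the degree of a face $f$ in $H$ has the parity of $f\cdot f$ on $\Sigma$, which is zero. Thus $H$ is a labeled graph.

*A local count.* Vertices of degree one have no crossings and lie on no cycle, so consider a vertex $v$ with $d\ge2$. Turn positively around its disk on $\Sigma$. Among the three lanes of $e_t$, set $s_t=0$ if the one where $a_{t-1}$ ends comes first, and $s_t=1$ otherwise.

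Consider the positive arc from the start of $a_t$ to its end. It contains the two other lanes of $e_t$ if and only if $s_t=1$, and the two other lanes of $e_{t+1}$ if and only if $s_{t+1}=1$. It contains all or none of the lanes of any other half-edge. Let $\bar a_t$ be the chord joining the middle lanes of $e_t$ and $e_{t+1}$. We obtain, modulo 2:

- (i) the number of corners crossing $a_t$ is $s_t+s_{t+1}$;
- (ii) the number of crossings between $\bar a_t$ and $a_t$ is also $s_t+s_{t+1}$;
- (iii) for $u\ne t$, the chord $a_u$ crosses $\bar a_t$ if and only if it crosses $a_t$.

Let $z$ be a cycle of $G$. At each of its vertices, it uses two half-edges $e_i,e_j$ with $i<j$. Let $I(z)$ be the set of the corners $a_i,\dots,a_{j-1}$, over all vertices of $z$. Moving $z$ slightly off its vertices shows that, on $N_k$, we have $z\cdot X=|I(z)\cap X|$ modulo 2 for every even set $X$ of $\mathcal R$.

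*The bound on $\ell(G)$.* By (i) and telescoping, $z\cdot\rho(E)$ is the sum of the values $s_t$ over the half-edges of $z$. On $N_k$, the order $e_1,\dots,e_d$ orients the disk of $v$, and each band inherits an orientation from $\Sigma$. These orientations disagree at $e_t$ exactly when $s_t=1$. So the sum is odd if and only if $z$ is one-sided. The cycles of $G$ generate $H_1(N_k)$, hence $h(E)=\omega$. Lemma 2.1 now gives $\ell(G)\le\tau(H)$.

*The bound on $r(H)$.* Let $T$ be a set of faces whose curves sum to zero in $H_1(\Sigma)$. Such sets form a subspace of codimension at most $2\gamma(G)$, so it suffices to show that $T$ is null. Since $A$ is the intersection matrix of the face curves, $AT=0$, and $\delta(T)$ is even.

Draw a cycle $z$ on $\Sigma$ using middle lanes and the chords $\bar a$ for $a\in I(z)$. By (i)–(iii), the number of crossings of $\bar a$ with the curves of $T$ has the parity of the number of edges of $\delta(T)$ that involve the corner $a$. Summing over $I(z)$, we find that $z\cdot\rho(\delta(T))$ on $N_k$ equals the intersection number of $z$ with the curves of $T$ on $\Sigma$, which is zero. This holds for every $z$, so $h(\delta(T))=0$.

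Finally, if $w\ge3$, then loops and pairs of parallel edges have label zero. Deleting them keeps the degrees even, changes neither $h(E)$ nor $\hat A$, and cannot decrease $\tau(H)$. ∎

## 5 Finding a Small Join

An *$O$-join* is a set of edges whose set of odd-degree vertices is $O$. We use the bipartite case of Sebő's structure theorem.

**Theorem 5.1** (Sebő [14]). *Let $J$ be a minimum-size $O$-join in a connected bipartite graph with a root vertex. Give weight $-1$ to the edges of $J$ and $+1$ to the other edges. Let $\lambda(v)$ be the minimum weight of a simple path from the root to $v$. Then $|\lambda(u)-\lambda(v)|=1$ for every edge $uv$. Moreover, for every integer $i$ and every component $D$ of the subgraph induced by $\{\lambda\le i\}$, the cut $\delta(D)$ contains no edge of $J$ if $D$ contains the root, and exactly one otherwise.*

**Proposition 5.2.** *Let $U$ be a simple graph with vertex set $V$, and let $O$ be its set of odd-degree vertices. Let $\mathcal N$ be a subspace of $\mathbb Z_2^V$ such that, for all $T,T'\in\mathcal N$, the cut $\delta(T)$ is an even set and $|T\cap T'\cap O|$ is even. Then $U$ has an $O$-join with at most $|V|-\dim\mathcal N$ edges.*

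*Proof.* Let $J$ be a minimum $O$-join. Subdividing every edge once gives a bipartite graph, in which $J$ becomes a minimum $O$-join $J'$ with $2|J|$ edges. Apply Theorem 5.1 to each component, with a root in $V$. The *level* $\lambda$ is even on $V$ and odd on the midpoints of the edges.

A *cluster of level $i$* is a component of $\{\lambda\le i\}$ that contains no root. By Theorem 5.1, the clusters are in bijection with the edges of $J'$, and each cluster of level $i$ contains a vertex of level exactly $i$. Moreover, a component of $\{\lambda\le i\}$ is a cluster if and only if it contains an odd number of vertices of $O$.

For each even $i$, group the clusters of level $i$ into *families*, according to the component of $\{\lambda\le i+1\}$ that contains them. Let $m_\Phi$ be the number of members of a family $\Phi$. The component that defines $\Phi$ is itself a cluster if and only if $m_\Phi$ is odd, and every cluster of odd level arises in this way. Counting the clusters gives
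$$|J|=\sum_\Phi\lceil m_\Phi/2\rceil.\tag{2}$$

From now on, we identify each cluster of even level with its intersection with $V$. Let $\mathcal Y$ be the span of these clusters and of the $c$ components of $U$. These generators are independent, as one sees by looking first at the roots, and then at a vertex of top level in each cluster, by decreasing level. So $\dim\mathcal Y=c+\sum_\Phi m_\Phi$.

Write $T\in\mathcal N\cap\mathcal Y$ as a sum of components plus $\sum_\Phi T_\Phi$, where $T_\Phi$ is a union of members of $\Phi$. Suppose that an edge of $U$ leaves a member of $\Phi$, of level $i$. Then its midpoint has level $i+1$ and lies in the component that defines $\Phi$. Hence $\delta(T)$ is the disjoint union of the cuts $\delta(T_\Phi)$. Since $\delta(T)$ is an even set, each of these cuts has even size. So $|T_\Phi\cap O|$ is even, and $T_\Phi$ consists of an even number of clusters.

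Now let $T,T'\in\mathcal N\cap\mathcal Y$, and expand $|T\cap T'\cap O|$ bilinearly modulo 2. The terms that involve a component of $U$ vanish. If $\Phi\ne\Psi$ and the level of $\Phi$ is at most that of $\Psi$, then $T_\Phi$ is contained in, or disjoint from, each member of $\Psi$. So the terms that involve two different families also vanish. What remains is the number of clusters used by both $T$ and $T'$, which must therefore be even.

The coefficient vectors of the elements of $\mathcal N\cap\mathcal Y$ on the clusters thus form a self-orthogonal subspace for the dot product. This subspace is orthogonal to the characteristic vectors of the families of odd size. Those vectors are orthonormal, so their orthogonal complement is non-degenerate, of dimension $\sum_\Phi2\lfloor m_\Phi/2\rfloor$. It follows that $\dim(\mathcal N\cap\mathcal Y)\le c+\sum_\Phi\lfloor m_\Phi/2\rfloor$. With (2), we get
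$$\dim\mathcal N\le|V|-\dim\mathcal Y+\dim(\mathcal N\cap\mathcal Y)\le|V|-|J|.\qquad∎$$

## 6 Thinning a Labeled Graph

A labeled graph $H$ is *$w$-bad* if it is simple, its cycles with fewer than $w$ edges have label zero, and $\tau(H)>r(H)+k$. We will see that there is no such graph when $w$ is large. As a first step, we show that a smallest one consists almost entirely of an optimal even set.

**Proposition 6.1.** *There is a function $f(k)=2^{O(k)}$ with the following property. Let $w\ge f(k)$, let $H=(V,E)$ be a $w$-bad graph with the fewest vertices, and let $W$ be an even set of size $\tau(H)$ with label $h(E)$. Then $|E\setminus W|\le f(k)$.*

*Proof.* In this proof, *bounded* means at most $2^{O(k)}$, independently of $H$ and $w$. We take $f(k)$ larger than all the bounded quantities that appear.

By the minimality of $W$,
$$|X\cap W|\le|X\setminus W|\quad\text{for every even set $X$ with label zero.}\tag{3}$$
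In particular, the cycle space of $W$ has dimension at most $k$. Let $S$ be the set of vertices incident with $W$. Then $|S|>|W|-k>\operatorname{rank}A$. Also, $\sum_{v\in S}(\deg_Wv-2)<2k$. So, by deleting $O(k)$ edges of $W$, we can partition $S$ into $O(k)$ paths, which we call *segments*.

*Switching* at a vertex means adding the same vector to the labels of all its edges. This does not affect the labels of even sets, so it preserves $\tau(H)$ and $r(H)$. We may thus assume that the edges of the segments have label zero.

*Step 1: Short links.* Fix a bounded integer $L$. A *link* is a walk with at most $L$ edges, none of them in $W$, whose ends are in $S$. It is *tame* if its label is zero and its ends are on the same segment, and *wild* otherwise. By (3), the ends of a tame link are at distance at most $L$ along their segment. We claim that only boundedly many vertices are ends of wild links.

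Consider two wild links with the same label, with ends $u,u'$ on a segment $I$ and $v,v'$ on a segment $I'$. Their sum with the subpaths $I[u,u']$ and $I'[v,v']$ is even and has label zero. By (3), the set $I[u,u']+I'[v,v']$ has at most $2L$ edges.

If $I\ne I'$, both subpaths have at most $2L$ edges. If $I=I'$, name the ends so that $u\le v$ and $u'\le v'$ along $I$. The links have non-zero label, so $I[u,v]$ and $I[u',v']$ each have at least $w-L>2L$ edges. Their sum has at most $2L$ edges, so they overlap, and again $I[u,u']$ and $I[v,v']$ have at most $2L$ edges. There are $O(k^22^k)$ choices for the two segments and the label, which proves the claim.

*Step 2: The set $S$ accounts for almost all the rank.* Take $L=1$. Since $H$ is simple, every edge of $E[S]\setminus W$ is a wild link. So we can delete boundedly many vertices from $S$ to obtain a set $S'$ that induces disjoint paths, each with an even number of vertices. The principal submatrix of $A$ on $S'$ is invertible.

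Restriction to the rows in $S'$ therefore maps the column space of $A$ onto $\mathbb Z_2^{S'}$. Its kernel has dimension $\operatorname{rank}A-|S'|<|S|-|S'|$, which is bounded. Hence:

($*$) If a set $Y\subseteq V$ has boundedly many neighbors in $S$, then the columns of $A$ indexed by $Y$ have bounded rank.

*Step 3: Every vertex is close to $S$.* The adjacency matrix of a path with $m$ vertices has rank at least $m-1$. By ($*$), induced paths made of vertices with no neighbor in $S$ have bounded length.

So a component of $H$ that avoids $S$ has bounded diameter. Its cycle space is generated by cycles of bounded length, which have label zero, and deleting it would give a smaller $w$-bad graph. Thus there is no such component, and every vertex is within some bounded distance $d$ of $S$.

Grow a breadth-first forest from $S$, and let $Y_s$ be the vertex set of the tree rooted at $s\in S$. By switching outside $S$, we give label zero to the edges of this forest. Take $L=2d+1$. An edge outside $W$ between $Y_s$ and $Y_t$ then extends to a link from $s$ to $t$ with the same label. Let $S_0$ be the bounded set consisting of the ends of wild links and the ends of the edges of $W$ outside the segments. Then:

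- (a) every edge with non-zero label joins sets $Y_s$ and $Y_t$ with $s,t\in S_0$;
- (b) each $Y_s$ has boundedly many neighbors in $S$, since each of them is in $S_0$ or is within distance $L$ of $s$ along its segment;
- (c) edges inside $Y_s$ have label zero, and all edges between $Y_s$ and $Y_t$ have the same label, since cycles of bounded length have label zero.

*Step 4: The kernel of $A$ is small.* Suppose that a non-empty set $T\subseteq V$ satisfies
$$AT=0\qquad\text{and}\qquad A(T\cap Y_s)=0\ \text{ for all }s\in S_0.\tag{4}$$
For every vertex $u$, the edges from $u$ to $T$ are even in number, and by (a) and (c) their total label is zero. So $H-T$ is a labeled graph whose matrix $\hat A$ is a submatrix of that of $H$, and $h(\delta(T))=0$. For distinct $s,t\in S_0$, the number of edges between $T\cap Y_s$ and $T\cap Y_t$ is even, so $h(E[T])=0$ as well.

Thus $H-T$ and $H$ have the same total label. It follows that $\tau(H-T)\ge\tau(H)$, while $r(H-T)\le r(H)$. This contradicts the choice of $H$.

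So (4) has no non-zero solution. By (b) and ($*$), its conditions indexed by $S_0$ have bounded total rank. Hence $\ker A$ has bounded dimension, and $|V\setminus S|<|V|-\operatorname{rank}A$ is bounded. By (b), boundedly many edges have an end outside $S$. The remaining edges of $E\setminus W$ have both ends in $S_0$. ∎

## 7 Proof of Theorem 3.1

By Proposition 4.1, the theorem follows from the next two lemmas, with $\varphi(k)=2f(k)+3$.

**Lemma 7.1.** *Every labeled graph satisfies $\tau(H)\le r(H)+3k-1$.*

*Proof.* Let $S\subseteq V$ index a basis of the column space of $A$. For each $x\notin S$, there is a set $T_x\in\ker A$ with $x\in T_x\subseteq S\cup\{x\}$. These sets form a basis of $\ker A$. Since all degrees are even, $V\in\ker A$, so $V=\sum_xT_x$.

For $T\in\ker A$, the set $E[T]$ is even. Each coordinate of the map $T\mapsto E[T]$ is a polynomial of degree at most two without constant term. Hence $E=E[V]$ is in the span of the sets $E[T_x]$ and $E[T_x+T_y]$. So $h(E)$ is the label of a sum of at most $k$ of these sets, and such a sum is incident with at most $|S|+2k$ vertices.

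Take a minimal even subset of this sum with the same label. Its cycle space has dimension at most $k$, so it has at most $|S|+3k-1$ edges. ∎

**Lemma 7.2.** *If $w>2f(k)$, there is no $w$-bad graph.*

*Proof.* Otherwise, take $H$ and $W$ as in Proposition 6.1. Let $\mathcal Z$ be the space of even sets with label zero, and let $U_0$ be their union. Each edge of $U_0$ lies in exactly half of the members of $\mathcal Z$. Averaging (3) over $\mathcal Z$ gives $|U_0\cap W|\le|U_0\setminus W|\le f(k)$. So $|U_0|<w$, every cycle of $U_0$ has label zero, and the cycle space of $U_0$ is exactly $\mathcal Z$.

Extend $(V,U_0)$ to a graph $U$ by adding edges of $H$ between distinct components as long as possible. Let $F$ be the set of remaining edges. Then $|F|$ is the codimension of $\mathcal Z$ in the cycle space of $H$, so $|F|\le k$. Moreover, $U$ and $F$ have the same set $O$ of odd-degree vertices.

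If $T$ is null, then $\delta(T)\in\mathcal Z$, so $\delta(T)$ is an even set of $U$ and avoids $F$. If $T$ and $T'$ are null, each edge of $F$ therefore has zero or two ends in $T\cap T'$, and $|T\cap T'\cap O|$ is even. Proposition 5.2, applied to the space of null sets, gives an $O$-join $J$ of $U$ with $|J|\le r(H)$.

The set $F\cup J$ is even. Its complement in $E$ is an even set of $U$, so it has label zero. Hence $\tau(H)\le|F|+|J|\le r(H)+k$, a contradiction. ∎

## 8 Counterexamples to the Blockage Conjecture

In this section, we prove Theorems 1.1 and 1.2. We use twice that every square matrix over $\mathbb Z_2$ can be made invertible by changing its diagonal: Choose the diagonal entries in order, so that each leading principal minor equals $1$.

### 8.1 The Construction

Start with a diagram of $k$ chords on the positions $1,\dots,2k$, in which every chord joins an odd position to an even one. Each chord then crosses an even number of others, so the rows of the interlace matrix $M$ sum to zero.

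Change the diagonal of $M$ to get an invertible matrix $Z$, and twist the bands accordingly. By Section 2.2, we obtain a graph $B$ with one vertex $x$, loops $b_1,\dots,b_k$, and one face, on a surface of Euler genus $k$. The loops form a homology basis with intersection matrix $Z$. Since $(\sum_jb_j)\cdot b_i=b_i\cdot b_i$ for all $i$, we have
$$\omega=b_1+\dots+b_k\ne0,$$
and the surface is $N_k$.

Choose integers $n_1,\dots,n_k\ge\max(w,k,3)$ with parities such that $Z+\operatorname{diag}(n_i-1)$ is invertible. Let $n=\sum_in_i$ and $q=n+2k$. Subdivide $b_i$ into $n_i$ edges, so that cutting along $B$ gives a disk $\Delta$ bounded by $2n$ edges. Fill $\Delta$ with a polar grid, consisting of a center $o$, $q$ concentric cycles in the interior, and a spoke from $o$ to each of the $2n$ boundary vertices. Let $G$ be the resulting simple graph on $N_k$.

The dual $G^*$ consists of concentric cycles $C_0,\dots,C_q$ and of $n$ disjoint paths $P_e$, one for each edge $e$ of the subdivided graph $B$. The path $P_e$ runs outwards from $C_0$, crosses $e$ at its midpoint, and runs inwards back to $C_0$.

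### 8.2 The Orientable Genus of the Graph and of Its Dual

**Lemma 8.1.** *Choose $m_i$ interior points on each loop $b_i$, and let $m=\sum_im_i$. Join the two copies of each point on the boundary of $\Delta$ by a chord. The interlace matrix $M'$ of these chords has rank $m-k+\operatorname{rank}(Z+\operatorname{diag}(m_i))$.*

*Proof.* On $N_k$, the chord of a point of $b_i$ is a closed curve that crosses $b_i$ once and no other loop. Its class is thus the element $d_i$ of the basis dual to $b_1,\dots,b_k$. We have $d_i\cdot d_j=(Z^{-1})_{ij}$ and $d_i\cdot d_i=\omega\cdot d_i=1$.

Hence $M'=I+PZ^{-1}P^{\mathsf T}$, where $P$ is the $m\times k$ incidence matrix between points and loops. For any matrices $X,Y$ of transposed shapes, $I+XY$ and $I+YX$ have kernels of the same dimension. So $M'$ has the same nullity as $I+Z^{-1}P^{\mathsf T}P$, and hence as $Z+\operatorname{diag}(m_i)$. ∎

**Lemma 8.2.** *We have $2\gamma(G)\le n-k$.*

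*Proof.* Consider the plane graph drawn in $\Delta$. On the boundary, each of the $n-k$ subdivision vertices has two copies, and $x$ has $2k$ copies. Join the two copies of each subdivision vertex by a new edge, running through an untwisted band attached to $\Delta$.

By Lemma 8.1 with $m_i=n_i-1$, the interlace matrix of these bands is invertible. So we obtain an orientable surface of Euler genus $n-k$ with a single boundary component, which contains all the copies of $x$. Cap it with a disk, and place in that disk a new vertex joined to all these copies. Contracting the new edges and deleting the duplicated edges of $B$ gives an embedding of $G$. ∎

In the dual graph, the vertex $x$ becomes a face and this saving disappears. The proof uses the standard fact that many concentric cycles force a cyclic order.

**Lemma 8.3.** *We have $2\gamma(G^*)\ge n-k+\operatorname{rank}(Z+\operatorname{diag}(n_i))$.*

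*Proof.* The right-hand side is the rank of the $n\times n$ matrix $M'$ of Lemma 8.1 for the midpoints of the edges of $B$. Consider an embedding of $G^*$ on an orientable surface with $g$ handles, and an even index $j<q$.

If the edges from $C_j$ to $C_{j+1}$ leave $C_j$ on both sides, then two of them, together with paths in $C_j$ and $C_{j+1}$, form a cycle that has intersection number $1$ with $C_j$. If this happens for every even $j<q$, we obtain at least $q/2$ disjoint pairs of crossing cycles. Then $2g\ge q\ge\operatorname{rank}M'$.

Otherwise, for some $j$, all these edges leave $C_j$ on the same side. Take the subpath of each $P_e$ between its two visits to $C_j$, and close it in a collar on the other side of $C_j$, avoiding a fixed cross-section of the collar. The resulting closed curves have intersection matrix $M'$, so again $2g\ge\operatorname{rank}M'$. ∎

### 8.3 Short Curves and Blockages

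Projecting along rays from $o$ is a deformation retraction of $N_k-o$ onto $B$. So a closed curve $c$ that avoids $o$ determines a cyclically reduced closed walk in $B$. Let $t_i(c)$ be the number of times this walk uses $b_i$.

**Lemma 8.4.** *A non-contractible closed curve $c$ with $|c|<q$ avoids $o$ and satisfies $|c|\ge\sum_in_it_i(c)$. In particular, $G$ has face-width at least $w$.*

*Proof.* The curve meets $B$ but misses one of the $q$ concentric cycles of $G$. So it avoids all the closed faces that contain $o$, and we can push it to $\mathcal R$ within $N_k-o$. The resulting walk visits face nodes at most $|c|$ times. Its projection to $B$ passes through midpoints of edges only during these visits. But the projection must pass at least $t_i(c)$ times through the midpoint of each of the $n_i$ edges of $b_i$. ∎

**Lemma 8.5.** *Let $\Gamma$ be a blockage with $p$ curves, whose classes sum to $\omega$, and suppose that $\operatorname{ord}(\Gamma)<\gamma(G)+k$. Then the reduced walks of its curves use each loop of $B$ exactly once in total, and*
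$$\operatorname{ord}(\Gamma)\ge\gamma(G)+k-p.$$
*If $\Gamma$ is crossing-free, the passages of these walks through $x$ form a non-crossing perfect matching of the $2k$ positions.*

*Proof.* Let $L$ be the total length of $\Gamma$. By (1) and Lemma 8.2,
$$k+L-2p\le2\operatorname{ord}(\Gamma)<n+k.$$
Since $p\le k$, we have $L<n+2k=q$, so Lemma 8.4 applies to all the curves. Because $\omega=\sum_ib_i$, each loop is used an odd number of times in total. Using some $b_i$ at least three times would give $L\ge n+2n_i\ge q$. So each loop is used once, and $L\ge n$. Therefore
$$2\operatorname{ord}(\Gamma)\ge n+k-2p\ge2(\gamma(G)+k-p).$$

If $\Gamma$ is crossing-free, perturb it into disjoint simple closed curves in $N_k-o$. Cut the surface along the $k$ loops based at $o$ that are dual to $B$. This gives a polygon around $x$ with $2k$ sides, in which the curves are disjoint arcs. As long as some arc has both ends on the same side, push an innermost such arc across that side. At the end, the crossing sequences are cyclically reduced, so each side contains exactly one endpoint. The arcs then form the required matching. ∎

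### 8.4 Choosing the Diagram

*Proof of Theorem 1.1.* By Lemma 2.1, it suffices to consider blockages whose classes sum to $\omega$. By Lemma 8.5, we only need to bound $p$ for those of order less than $\gamma(G)+k$.

For the first item, take the *cyclic diagram*, in which chord $i$ joins positions $2i-1$ and $2i+2$ modulo $2k$. Since $k\ge3$, chord $i$ crosses exactly the chords $i-1$ and $i+1$. If $p=k$, each curve is homotopic to a single loop of $B$. This is impossible, because $b_1\cdot b_2=1$ and the curves of a blockage are homotopic to disjoint curves. So $p\le k-1$.

For the second item, view a diagram as a bijection $\pi$ from the odd positions to the even positions. A non-crossing perfect matching $\sigma$ is also such a bijection, and there are at most $4^k$ of these matchings. The number of closed walks determined by $\pi$ and $\sigma$ is the number $p(\pi,\sigma)$ of cycles of $\sigma^{-1}\pi$. For a fixed $\sigma$ and a uniformly random $\pi$, this permutation is uniform, so
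$$\mathbb E\left[k^{p(\pi,\sigma)}\right]=\frac{k(k+1)\cdots(2k-1)}{k!}\le4^k.$$
Hence some $\pi$ satisfies $\sum_\sigma k^{p(\pi,\sigma)}\le16^k$. For this diagram, $p(\pi,\sigma)\le4k/\log_2k$ for every $\sigma$. ∎

*Proof of Theorem 1.2.* Take the cyclic diagram. In any matrix that agrees with $M$ off the diagonal, the rows $2,\dots,k-1$ and the columns $3,\dots,k$ form a triangular matrix with unit diagonal. Lemma 8.3 thus gives $2\gamma(G^*)\ge n-2$, while Lemma 8.2 gives $2\gamma(G)\le n-k$. The statement on lengths was proved in Section 2.3. ∎

## 9 Conclusion

We end with some consequences and open questions.

- Together with [4, 11], Theorem 1.1 shows that the blockage conjecture holds exactly on the projective plane and the Klein bottle.
- The inequality $\ell(G)\le2\gamma(G)+k$ is best possible for every $k$. The graphs of Section 8 have $\ell(G)=n$ by Lemmas 2.1 and 8.4, and $2\gamma(G)\le n-k$ by Lemma 8.2.
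- We determine the worst error of the blockage formula only asymptotically. For $k=3$, it is either $1$ or $2$.
- At large face-width, $2\gamma(G)$ lies between $\ell(G)-k$ and $\ell(G)+k-1$, and $\ell(G)=\ell(G^*)$. So the largest difference between the orientable genera of such a graph and its dual lies between $\lceil k/2\rceil-1$ and $k-1$.
- Our threshold $\varphi(k)$ is exponential, whereas face-width three suffices on the projective plane [4]. We do not know whether the sharp inequality holds with a threshold independent of $k$.
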